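\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\leq}{\leqslant}
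\renewcommand{\geq}{\geqslant}

\title{Undecidability of fields with a lift of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Cohen rings with a lift of Frobenius are decidable: if the residue field is infinite and not covered by the theorem of B\'elair, Macintyre and Scanlon, then the integers are definable. For the standard lifts over imperfect residue fields they are even Diophantine. We also show that the theory of the algebraic numbers with one random automorphism is undecidable, already at the existential level; Cherlin and Jarden had proved undecidability for two or more automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohen rings}
The theorems of Ax--Kochen and Ershov (\cite{AK65}, \cite{Ers65}) reduce first-order questions about many henselian fields to questions about their residue fields and value groups. In mixed characteristic, the basic example is the fraction field $K$ of a \emph{Cohen ring}, that is, of a complete discrete valuation ring of characteristic zero with uniformizer $p$. Here the reduction asks nothing of the residue field $k$, not even that it be perfect (see \cite{AJ22}). In particular, $K$ is decidable exactly when $k$ is.

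\subsection{Lifts of Frobenius}
In arithmetic, such a field usually comes with an endomorphism $\sigma$ that lifts $x \mapsto x^p$. If $k$ is perfect, this is the Frobenius of the Witt vectors. If $k$ is imperfect, there are many lifts and none is surjective; the period fields of the theory of $(\varphi,\Gamma)$-modules (\cite{Fon90}) are of this kind. B\'elair, Macintyre and Scanlon (\cite{BMS07}, see also \cite{Sca03} and \cite{AvdD11}) proved an Ax--Kochen/Ershov theorem for $(K,\sigma)$ when $k$ is \emph{$p$-closed}, i.e.\ has no finite extension of degree divisible by $p$. This hypothesis excludes every imperfect field, including the separably closed ones, and also perfect fields as well understood as the pseudofinite ones. To our knowledge, it has remained open whether decidability still transfers from $k$ to $(K,\sigma)$ in these cases. We give a complete answer.

\begin{mtheorem}[Theorem \ref{classification}]\label{A}
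Let $K$ be the fraction field of a Cohen ring with residue field $k$, and let $\sigma$ be any lift of Frobenius to $K$. If $k$ is neither finite nor $p$-closed, then $\N$ is definable in $(K,\sigma)$ without parameters. Consequently, $(K,\sigma)$ is decidable if and only if $k$ is decidable and either finite or $p$-closed.
\end{mtheorem}

\subsection{Non-surjective endomorphisms}
Our starting point is the work of Ramello \cite{Ram24}, which builds on \cite{CH04} and \cite{DH23}. There, a non-surjective endomorphism is handled like the Frobenius of an imperfect field: one introduces $\lambda$-functions, which give coordinates over $\sigma(K)$, and one solves the equations
\[
  \sigma(X) - cX = a, \qquad c \text{ small},
\]
to show that $K$ is dense in its inversive closure (\cite[Section 3]{Ram24}). Over an imperfect residue field these equations need not have solutions. We use the $\lambda$-functions to compute the obstruction. As $c$ varies in the fixed field, the obstruction turns out to be a power series in $c$, whose zeroes can be prescribed. For the lifts that occur in practice, the same operators give an existential definition.

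\begin{mtheorem}[Theorem \ref{h10}]\label{B}
Let $(K,\sigma)$ be as above, and suppose that $\sigma(t) = t^p$ for some unit $t$ whose residue is not a $p$-th power. Then $\N$ is Diophantine in $(K,\sigma)$ over $\Z[t]$. Hence no algorithm decides whether a system of difference equations over $\Z[t]$ has a solution in $K$.
\end{mtheorem}

This applies when $k$ is separably closed, although in that case the existential theory without the parameter $t$ is decidable (Proposition \ref{no-parameter}).

\subsection{Algebraic automorphisms}
The method also applies to fields that are algebraic over their fixed field, such as the maximal unramified extension of $\Q_p$. This leads to an older problem. Let $K_0$ be an infinite finitely generated field, and choose $\sigma_1, \dots, \sigma_e \in \Gal(K_0)$ at random for the Haar measure. Jarden and Kiehne \cite{JK75} proved that the almost sure theory of the fixed field is decidable. Cherlin and Jarden (\cite{CJ86}, see also \cite[Chapter 29]{FJ08}) proved that the almost sure theory of $(K_0^{\alg},\sigma_1,\dots,\sigma_e)$ is undecidable when $e \geq 2$. As far as we know, the case $e=1$ has been open since then.

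\begin{mtheorem}[Theorem \ref{random}]\label{C}
Let $K_0$ be an infinite finitely generated field. The set of sentences that hold in $(K_0^{\alg},\sigma)$ for almost all $\sigma \in \Gal(K_0)$ is undecidable. In characteristic zero, already the set of existential such sentences is undecidable.
\end{mtheorem}

\subsection{Earlier ideas}
Coding the finite subsets of a subfield is a classical route to undecidability. We follow Cherlin \cite{Che84} and Kartas \cite{Kar22}; the family in Proposition \ref{perfect} is modelled on the one that Kartas uses for a total residue map. Zou \cite{Zou18} codes subsets of the fixed field in pseudofinite difference fields, and Lemma \ref{independence} is a difference version of the independence of Artin--Schreier subgroups exploited in \cite{KSW11}. The proof of Theorem \ref{B} adapts two known devices: Pheidas \cite{Phe87} detects Frobenius orbits by Artin--Schreier equations, and Denef \cite{Den78} recovers an exponent from a congruence modulo a square.

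\subsection{What lies ahead} The sections are arranged as follows.
\begin{itemize}
  \item Section \ref{preliminaries} fixes the setting and gives a criterion for interpreting arithmetic.
  \item Section \ref{imperfect-section} treats imperfect residue fields by means of $\lambda$-functions.
  \item Section \ref{perfect-section} treats perfect residue fields and proves Theorem \ref{A}.
  \item Section \ref{h10-section} proves Theorem \ref{B}.
  \item Section \ref{algebraic-section} turns to algebraic automorphisms and proves Theorem \ref{C}.
\end{itemize}

\section{Preliminaries}\label{preliminaries}

\subsection{Notation}
A \emph{difference field} $(K,\sigma)$ is a field with an endomorphism, which need not be surjective. We view it as a structure in the language $\{+,-,\cdot,0,1,\sigma\}$, and we always write $F$ for its fixed field. As $\sigma$ is $F$-linear, every $P \in F[T]$ gives an operator $P(\sigma)$ on $K$. For $c \in F$ and $x \in K$ we have
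\begin{equation}\label{congruence}
  P(\sigma)x \equiv P(c)x \pmod{(\sigma-c)K}.
\end{equation}

\emph{Definable} means definable with parameters, unless we say otherwise. A structure that interprets $(\N,+,\cdot)$, even with parameters, has an undecidable theory. A subset of $K$ is \emph{Diophantine} over a subring $R$ if it is a projection of the solution set of finitely many difference polynomial equations with coefficients in $R$. Since $K$ is a field, we may also allow inequations. If $K$ has characteristic zero and $\N$ or $\Z$ is Diophantine over $R$, then solvability in $K$ of such systems over $R$ is undecidable, by the negative solution of Hilbert's tenth problem \cite{Mat70}.

\subsection{Coding finite sets}

\begin{definition}
Let $D$ be an infinite definable set. A definable family $(Z_e)_e$ of subsets of $D$ is \emph{separating} if
\begin{enumerate}
  \item each $Z_e$ is either finite or equal to $D$, and
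  \item for all finite $X \subseteq Y \subseteq D$ there is $e$ with $Z_e \cap Y = X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{coding}
Let $E$ be an infinite definable subfield of $(K,\sigma)$. Let $D \subseteq E$ be a definable set such that every finite subset of $E$ is contained in $\alpha D + \beta$ for some $\alpha \in E^\times$ and $\beta \in E$. Suppose that $D$ carries a separating family $(Z_e)_e$. Then $(K,\sigma)$ interprets $(\N,+,\cdot)$, by formulas that depend only on those defining $E$, $D$ and the family. If $K$ has characteristic zero, then $\N \subseteq K$ is definable.
\end{lemma}
\begin{proof}
Let $X \subseteq D$ be finite. Applying (2) with $Y$ strictly larger than $X$, we find $e$ with $X \subseteq Z_e \neq D$. By (1), $Z_e$ is finite, so (2) gives $e'$ with $Z_{e'} \cap Z_e = X$. Thus the finite subsets of $D$ are exactly the sets $Z_e \cap Z_{e'}$ with $Z_e \neq D$. Taking their affine images, we can quantify over the finite subsets of $E$.

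If $X, Y \subseteq E$ are finite, then $(x,y) \mapsto x+\alpha y$ is injective on $X \times Y$ for all but finitely many $\alpha \in E$. So we can also quantify over subsets of $X \times Y$. Hence the relations $|X| = |Y|$, $|W| = |X|+|Y|$ and $|W| = |X|\cdot|Y|$ on finite subsets of $E$ are definable, which gives the interpretation. In characteristic zero, an element $n$ lies in $\N$ if and only if there is a finite $X \subseteq E$ with $0 \in X$ and $x+1 \in X$ for all $x \in X \setminus \{n\}$.
\end{proof}

\begin{remark}\label{parameters}
If a formula $\varphi(x,e)$ defines $\N \subseteq K$, then $\N$ is definable without parameters. Indeed, it is the intersection of all the sets $\varphi(K,e')$ that contain $0$ and are closed under $x \mapsto x+1$.
\end{remark}

\subsection{Lifts of Frobenius}
Our arguments work slightly beyond Cohen rings.

\begin{definition}
Let $K$ be complete for a valuation $v$ with value group $\Z$, valuation ring $\O$, and residue field $k$ of characteristic $p>0$. We write $\bar{x}$ for the residue of $x \in \O$. An endomorphism $\sigma$ of $K$ is a \emph{lift of Frobenius} if it maps $\O$ into $\O$, fixes a uniformizer $\pi$, and induces $x \mapsto x^q$ on $k$, for some power $q>1$ of $p$. We speak of the \emph{Cohen case} if $\pi = p$ and $q = p$.
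\end{definition}

Theorems \ref{A} and \ref{B} refer to the Cohen case. For any lift of Frobenius we have $v(\sigma(x)) = v(x)$, so $F$ is a closed subfield containing $\pi$. We write $\m_F$ for its maximal ideal. A root of $X^q-X$ in $k$ lifts to a unique root in $\O$, which must be fixed by $\sigma$. Hence the residue field of $F$ is $\{x \in k \mid x^q = x\}$, and $F=\Q_p$ in the Cohen case.

If $\ell \neq p$ is a prime, then $x \in \O$ if and only if $1+\pi x^\ell$ is an $\ell$-th power. So $\O$ and $\m_F$ are definable. Moreover, every finite subset of $F$ lies in some $\pi^{-n}\m_F$. Thus Lemma \ref{coding} applies as soon as we find a separating family on $\m_F$. The first condition will come from the next lemma.

\begin{lemma}\label{strassmann}
Let $\sigma$ be a lift of Frobenius, $H \subseteq K$ a closed $F$-subspace, and $(e_n)_{n \geq 0}$ a bounded sequence in $K$. Then $\{c \in \m_F \mid \sum_n e_n c^n \in H\}$ is finite or equal to $\m_F$.
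\end{lemma}
\begin{proof}
If all $e_n$ lie in $H$, the set is $\m_F$. Suppose that $e_m \notin H$. As $F$ is complete and discretely valued, the Hahn--Banach theorem holds over $F$ (\cite[Section 9]{Sch02}). So there is a continuous $F$-linear map $L\colon K \to F$ with $L(H)=0$ and $L(e_m) \neq 0$. Our set is contained in the zero set of the non-zero series $\sum_n L(e_n)T^n$, whose coefficients are bounded. After substituting $T = \pi S$, Strassmann's theorem shows that this series has finitely many zeroes in $\m_F$.
\end{proof}

Finally, we recall the known positive result. A $p$-closed field is infinite and perfect. By \cite{Wha57}, a field is $p$-closed if and only if every non-zero additive polynomial is surjective on it, which is the form in which the hypothesis is used. For perfect $k$, the only Cohen case is $W(k)[1/p]$ with the Witt Frobenius.

\begin{fact}[\cite{BMS07}, \cite{AvdD11}]\label{bms}
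Let $k$ be $p$-closed. The theory of $(W(k)[1/p],\sigma)$ is axiomatized by a recursive set of axioms that does not depend on $k$, together with the theory of the residue field $k$.
\end{fact}

\section{$\lambda$-functions and imperfect residue fields}\label{imperfect-section}

\begin{assumption}
In this section, $\sigma$ is a lift of Frobenius and $k$ is imperfect.
\end{assumption}

\subsection{$\lambda$-functions}
Choose units $(u_i)_{i \in I}$ whose residues form a basis of $k$ over $k^q$, with $u_0 = 1$. The set $I$ may be infinite. Every $x \in K$ has a unique expansion
\[
  x = \sum_{i \in I} \sigma(\lambda_i(x))\,u_i, \qquad \lambda_i(x) \in K, \quad \lambda_i(x) \to 0,
\]
and $v(x) = \min_i v(\lambda_i(x))$. Indeed, one obtains the expansion of $x \in \O$ by expanding $\bar{x}$, subtracting a lift, dividing by $\pi$ and repeating. Uniqueness and the formula for $v(x)$ follow from the independence of the $\bar{u}_i$.

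We need only $\psi := \lambda_0$ and $\rho := \mathrm{id}-\sigma\psi$. (The map $\psi$ is a version of the left inverse of Frobenius familiar from $(\varphi,\Gamma)$-modules.) Both maps are $F$-linear and do not decrease valuations, and
\[
  \psi\sigma = \mathrm{id}, \qquad \rho\sigma = 0.
\]
We do not claim that they are definable.

\subsection{The equation $\sigma(X)-cX=a$}

\begin{lemma}\label{obstruction}
Let $a \in K$ and $c \in \m_F$. Then $a \in (\sigma-c)K$ if and only if
\[
  f_a(c) := \sum_{n \geq 0} \rho(\psi^n(a))\,c^n = 0.
\]
\end{lemma}
\begin{proof}
The series $x := \sum_{n \geq 0} c^n\psi^{n+1}(a)$ converges, and
\[
  (\sigma-c)x = \sum_{n \geq 0} c^n\big(\psi^n(a)-\rho(\psi^n(a))\big) - \sum_{n \geq 1} c^n\psi^n(a) = a-f_a(c).
\]
This proves one direction. Conversely, let $a = (\sigma-c)y$. Then $\rho(a) = -c\rho(y)$, and $\psi^n(a) = \psi^{n-1}(y)-c\psi^n(y)$ for $n \geq 1$. So
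\[
  f_a(c) = -c\rho(y) + \sum_{n \geq 1}\big(c^n\rho(\psi^{n-1}(y)) - c^{n+1}\rho(\psi^n(y))\big) = 0. \qedhere
\]
\end{proof}

\begin{lemma}\label{distance}
Let $c \in \m_F$.
\begin{enumerate}
  \item For all $x \in K$ we have $v((\sigma-c)x) = v(x)$. The residue of any element of $\O \cap (\sigma-c)K$ lies in $k^q$.
  \item Let $u \in \O$ with $\bar{u} \notin k^q$, and let $\alpha \in F$. If $z \equiv \alpha u \pmod{(\sigma-c)K}$, then $v(z) \leq v(\alpha)$. In particular, $\alpha u \in (\sigma-c)K$ only if $\alpha = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x \neq 0$ we have $v(cx) > v(x) = v(\sigma(x))$, and for $x \in \O$ the residue of $(\sigma-c)x$ is $\bar{x}^q$. This gives (1). For (2), we may assume that $\alpha \neq 0$ and, since $(\sigma-c)K$ is an $F$-subspace, that $\alpha = 1$. If $v(z)>0$, then $u-z \in (\sigma-c)K$ has residue $\bar{u}$, contradicting (1).
\end{proof}

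\begin{proposition}\label{imperfect}
The sets $Z_a := \{c \in \m_F \mid \exists x\ \sigma(x)-cx = a\}$, for $a \in K$, form a separating family on $\m_F$.
\end{proposition}
\begin{proof}
By Lemma \ref{obstruction}, and by Lemma \ref{strassmann} with $H=0$, each $Z_a$ is finite or equal to $\m_F$. Let $X \subseteq \m_F$ be finite, and put $P(T) := \prod_{x \in X}(T-x)$. Choose $u \in \O$ with $\bar{u} \notin k^q$, and let $a := P(\sigma)u$. By \eqref{congruence}, $c \in Z_a$ if and only if $P(c)u \in (\sigma-c)K$. By Lemma \ref{distance}(2), this happens if and only if $P(c)=0$. Thus $Z_a = X$.
\end{proof}

\section{Perfect residue fields and the classification}\label{perfect-section}

If $k$ is perfect, then $\sigma$ is bijective, and so are the operators $\sigma-c$ for $c \in \m_F$. We turn instead to $\sigma-1$, which lifts an Artin--Schreier operator. From now on we write $H := (\sigma-1)K$.

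\subsection{The image of $\sigma-1$}

\begin{lemma}\label{closed}
Let $\sigma$ be a lift of Frobenius. Then $H$ is closed. If $y \mapsto y^q-y$ is not surjective on $k$, then $H \neq K$.
\end{lemma}
\begin{proof}
We claim that every non-zero $h \in H$ can be written as $\sigma(x)-x$ with $v(x) = v(h)$. Take any $x$ with $h = \sigma(x)-x$, so that $m := v(x) \leq v(h)$. If $m<v(h)$, then the residue of $\pi^{-m}x$ is a root of $X^q-X$, and hence lifts to some $\omega \in F$. Replacing $x$ by $x-\omega\pi^m$ increases $v(x)$ and does not change $h$. After finitely many steps we have $v(x) = v(h)$.

By the claim and the completeness of $K$, the sum of a convergent series of elements of $H$ lies in $H$. So $H$ is closed. The claim also shows that the residue of a unit in $H$ has the form $y^q-y$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{independence}
Let $(K,\sigma)$ be a difference field with $\sigma$ bijective, and let $b_1,\dots,b_n \in K$ be linearly independent over $F$. For all $r_1,\dots,r_n \in K$, there is $a \in K$ such that $b_ia \equiv r_i \pmod{H}$ for every $i$.
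\end{lemma}
\begin{proof}
By the Casoratian criterion (\cite[Chapter 8]{Coh65}), the matrix $(\sigma^j(b_i))_{1 \leq i \leq n,\, 0 \leq j<n}$ is invertible. Choose $y_0, \dots, y_{n-1} \in K$ with $\sum_j \sigma^j(b_i)y_j = r_i$ for all $i$, and let $a := \sum_j \sigma^{-j}(y_j)$. Since $z \equiv \sigma^j(z) \pmod H$ for all $z$ and $j$, we get $b_ia \equiv \sum_j \sigma^j(b_i)y_j = r_i$.
\end{proof}

\begin{proposition}\label{perfect}
Let $\sigma$ be a lift of Frobenius. Suppose that $k$ is infinite and perfect, and that $y \mapsto y^q-y$ is not surjective on $k$. Then the sets
\[
  Z_{a,b} := \Big\{c \in \m_F \Bigm| \frac{a}{1-cb} \in H\Big\}, \qquad a \in K,\ b \in \O,
\]
form a separating family on $\m_F$.
\end{proposition}
\begin{proof}
We have $a/(1-cb) = \sum_n ab^nc^n$. By Lemmas \ref{closed} and \ref{strassmann}, each $Z_{a,b}$ is finite or equal to $\m_F$.

Let $X \subseteq Y = \{c_1,\dots,c_n\} \subseteq \m_F$, with the $c_i$ distinct. The residue field of $F$ is finite and $k$ is infinite. So there is $b \in \O$ such that $1,\bar{b},\dots,\bar{b}^{n-1}$ are linearly independent over the residue field of $F$. Then $1,b,\dots,b^{n-1}$ are linearly independent over $F$. The rational functions $1/(1-c_iT)$ are linearly independent over $F$, and clearing denominators turns them into polynomials of degree less than $n$. It follows that the elements $b_i := 1/(1-c_ib)$ are linearly independent over $F$.

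By Lemma \ref{closed} there is $r \in K \setminus H$. Apply Lemma \ref{independence} with $r_i = 0$ for $c_i \in X$, and $r_i = r$ otherwise. The resulting $a$ satisfies $Z_{a,b} \cap Y = X$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{wild}
Let $\sigma$ be a lift of Frobenius, and suppose that $k$ is neither finite nor $p$-closed. Then $(K,\sigma)$ interprets $(\N,+,\cdot)$. If $K$ has characteristic zero, then $\N$ is definable without parameters.
\end{theorem}
\begin{proof}
If $k$ is imperfect, combine Proposition \ref{imperfect}, Lemma \ref{coding} and Remark \ref{parameters}.

Suppose that $k$ is perfect. It has a finite Galois extension of degree divisible by $p$. Let $k'$ be the fixed field of an element of order $p$ of the Galois group. By Artin--Schreier theory, $w \mapsto w^p-w$ is not surjective on $k'$. Neither is $y \mapsto y^q-y$, because $y^q-y = w^p-w$ for $w = y+y^p+\dots+y^{q/p}$.

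Let $K' = K(\theta)$ be the unramified extension of $K$ with residue field $k'$, where the minimal polynomial $g \in \O[T]$ of $\theta$ has irreducible separable reduction. Let $g^\sigma$ be obtained by applying $\sigma$ to its coefficients. The reduction of $g^\sigma$ has the simple root $\bar{\theta}^q$, which lifts to a root $\theta' \in K'$ of $g^\sigma$. Sending $\theta$ to $\theta'$ extends $\sigma$ to a lift of Frobenius $\sigma'$ on $K'$.

Proposition \ref{perfect} and Lemma \ref{coding} apply to $(K',\sigma')$. In the basis of powers of $\theta$, both $(K',\sigma')$ and the inclusion $K \subseteq K'$ are definable in $(K,\sigma)$. So $(K,\sigma)$ interprets $(\N,+,\cdot)$, and in characteristic zero it defines $\N$. Remark \ref{parameters} removes the parameters.
\end{proof}

\begin{theorem}\label{classification}
In the Cohen case, $(K,\sigma)$ is decidable if and only if $k$ is decidable and either finite or $p$-closed. If $k$ is neither finite nor $p$-closed, then $(K,\sigma)$ defines $\N$ without parameters and interprets full second-order arithmetic.
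\end{theorem}
\begin{proof}
The field $k$ is interpretable without parameters, so its decidability is necessary. If $k$ is $p$-closed, it is sufficient by Fact \ref{bms}. If $k$ is finite, write $K = \Q_p[T]/(g)$, with $g \in \Z[T]$ monic and irreducible modulo $p$. Then $\sigma(T)$ is the unique root of $g$ congruent to $T^p$ modulo $p$. So $(K,\sigma)$ is interpretable without parameters in the decidable field $\Q_p$.

In the remaining case, Theorem \ref{wild} defines $\N$, and hence also the map $n \mapsto p^n$. For $x \in \O$, let $S_x$ be the set of those $n \in \N$ for which there is a natural number $m<p^n$ with $x \equiv m+p^n \pmod{p^{n+1}\O}$. This is a definable family, and every $S \subseteq \N$ equals $S_x$ for $x = \sum_{n \in S}p^n$.
\end{proof}

\begin{remark}
Suppose that $K$ has characteristic $p$ and $k$ is perfect. Then $K = k(\!(\pi)\!)$, and the equation $\sigma(x) = x^q$ defines the coefficient field $k$. Cherlin proved that $k(\!(\pi)\!)$ with a predicate for $k$ is undecidable when $k$ is infinite and perfect (\cite[\S 2]{Che84}). Together with Theorem \ref{wild}, this shows that in equal characteristic every lift of Frobenius over an infinite residue field is undecidable.
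\end{remark}

\section{Hilbert's tenth problem}\label{h10-section}

\begin{assumption}
In this section we are in the Cohen case, and $t \in \O$ satisfies $\sigma(t) = t^p$ and $\bar{t} \notin k^p$.
\end{assumption}

\begin{example}
Give $\Q(t)$ the Gauss extension of the $p$-adic valuation, and let $K$ be the completion of its maximal unramified extension. The map $t \mapsto t^p$ extends to a lift of Frobenius on $K$. The residue field is $\FF_p(t)^{\mathrm{sep}}$, which is decidable by \cite{Ers67}. Another example is Fontaine's field $\widehat{\mathcal{E}^{\mathrm{ur}}}$ for the cyclotomic extension of $\Q_p$, with residue field $\FF_p(\!(T)\!)^{\mathrm{sep}}$ and $t = 1+T$.
\end{example}

\subsection{The equation $\sigma(X)=X^p$}
Let $M := \{y \in K^\times \mid \sigma(y) = y^p\}$. Comparing valuations shows that $M$ is a subgroup of $\O^\times$.

\begin{lemma}\label{rigid}
The residue map is injective on $M$. If $y \in M$ and $\bar{y} \in k^p$, then $y \in \sigma(M)$.
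\end{lemma}
\begin{proof}
For $m \geq 1$ and $w \in \O$, the binomial theorem gives
\begin{equation}\label{binomial}
  (1+p^mw)^p \equiv 1+p^{m+1}w+p^{mp}w^p \pmod{p^{m+2}\O},
\end{equation}
and $mp \geq m+1$. If $y = 1+p^mw$ with $w$ a unit, then $v(\sigma(y)-1) = m < v(y^p-1)$, so $y \notin M$. This proves injectivity.

Now let $y \in M$ with $\bar{y} \in k^p$, and suppose that $y \notin \sigma(K)$. Since $\sigma(K)$ is closed, we can choose $z \in K$ such that $m := v(y-\sigma(z))$ is maximal. Then $m \geq 1$, so $z$ is a unit and $y = \sigma(z)(1+p^mw)$ for a unit $w$. We have $\bar{w} \notin k^p$: if $\bar{w} = \bar{w}_1^p$, then $z(1+p^mw_1)$ would contradict maximality. On the other hand,
\[
  (1+p^mw)^p = y^p/\sigma(z)^p = \sigma(y/z^p) \in \sigma(K).
\]
Hence $((1+p^mw)^p-1)/p^{m+1}$ lies in $\sigma(K) \cap \O$, and its residue lies in $k^p$. By \eqref{binomial}, that residue is $\bar{w}$ or $\bar{w}+\bar{w}^p$. In both cases $\bar{w} \in k^p$, a contradiction.

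So $y = \sigma(z)$ for some $z$. From $\sigma(\sigma(z)) = y^p = \sigma(z^p)$ we get $z \in M$.
\end{proof}

\subsection{A Diophantine definition of $\N$}
We first recognize the orbit of $t$. In the next lemma, $\equiv$ denotes congruence modulo the $\Q_p$-subspace $(\sigma-p)K$.

\begin{lemma}\label{orbit}
Let $y \in M$ and $\alpha \in \Q_p^\times$ satisfy $y \equiv \alpha t$ and $y^{p+1} \equiv \alpha t^{p+1}$. Then $y = \sigma^s(t)$ for some $s \in \N$.
\end{lemma}
\begin{proof}
Suppose that $y = \sigma^s(z)$ with $z \in M$. By \eqref{congruence} we have $p^sz \equiv \alpha t$, so $s \leq v(\alpha)$ by Lemma \ref{distance}(2). We may therefore take $s$ maximal, and then $\bar{z} \notin k^p$ by Lemma \ref{rigid}. Lemma \ref{distance}(2), now with $u = z$, gives $v(\alpha) \leq s$. Thus $\alpha = p^s\varepsilon$ with $\varepsilon \in \Z_p^\times$.

Since also $y^{p+1} = \sigma^s(z^{p+1}) \equiv p^sz^{p+1}$, we obtain $z \equiv \varepsilon t$ and $z^{p+1} \equiv \varepsilon t^{p+1}$. By Lemma \ref{distance}(1),
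\[
  \bar{z}-\bar{\varepsilon}\bar{t} \in k^p \qquad\text{and}\qquad \bar{z}^{p+1}-\bar{\varepsilon}\bar{t}^{\,p+1} \in k^p.
\]
Multiply the first element by $\bar{z}^p$ and subtract it from the second. This gives $\bar{\varepsilon}\bar{t}\,(\bar{z}-\bar{t})^p \in k^p$. As $\bar{\varepsilon} \in \FF_p^\times$ and $\bar{t} \notin k^p$, we must have $\bar{z} = \bar{t}$. By Lemma \ref{rigid}, $z = t$.
\end{proof}

\begin{theorem}\label{h10}
Let $L$ be any difference field with $\Q(t) \subseteq L \subseteq K$. An element $n \in L$ lies in $\N$ if and only if there are $y,\alpha \in L^\times$ and $\beta,x_1,x_2 \in L$ such that
\begin{gather}
  \sigma(y) = y^p, \qquad \sigma(\alpha) = \alpha, \qquad \sigma(\beta) = \beta, \qquad \alpha n = p\beta, \label{sys1}\\
  y = \alpha t+\beta(\sigma-p)t+(\sigma-p)^2x_1, \label{sys2}\\
  y^{p+1} = \alpha t^{p+1}+(\sigma-p)x_2. \label{sys3}
\end{gather}
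In particular, solvability in $L$ of systems of difference equations over $\Z[t]$ is undecidable.
\end{theorem}
\begin{proof}
For every $s \in \N$ we have, in $\Z[T]$,
\begin{equation}\label{taylor}
  T^s \equiv p^s+sp^{s-1}(T-p) \pmod{(T-p)^2}.
\end{equation}
Given $n \in \N$, take $y = \sigma^n(t)$, $\alpha = p^n$ and $\beta = np^{n-1}$. Then \eqref{sys1} holds. Applying \eqref{taylor}, with $T = \sigma$ and $s=n$, to $t$ and to $t^{p+1}$ gives suitable $x_1,x_2 \in \Z[t]$.

Conversely, suppose that the system has a solution. By Lemma \ref{orbit}, $y = \sigma^s(t)$ for some $s \in \N$. Comparing \eqref{sys2} with \eqref{taylor}, we find $x \in K$ with
\[
  (p^s-\alpha)t+(sp^{s-1}-\beta)(\sigma-p)t = (\sigma-p)^2x.
\]
Then $(p^s-\alpha)t \in (\sigma-p)K$, so $\alpha = p^s$ by Lemma \ref{distance}(2). As $\sigma-p$ is injective, it follows that $(sp^{s-1}-\beta)t = (\sigma-p)x$. The same lemma gives $\beta = sp^{s-1}$. Hence $n = p\beta/\alpha = s$.
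\end{proof}

The parameter $t$ cannot be removed, as one sees by passing to the inversive closure.

\begin{proposition}\label{no-parameter}
If $k$ is separably closed, then the existential theory of $(K,\sigma)$ without parameters is decidable.
\end{proposition}
\begin{proof}
The closed subfield of $K$ generated by the roots of unity of order prime to $p$ is stable under $\sigma$, and it is a copy of $W(\FF_p^{\alg})[1/p]$. The direct limit of $K$ along $\sigma$ has uniformizer $p$, and its residue field is the perfect hull $k^{\alg}$ of $k$. So its completion is $W(k^{\alg})[1/p]$. We obtain embeddings of difference fields
\[
  W(\FF_p^{\alg})[1/p] \subseteq K \subseteq W(k^{\alg})[1/p].
\]
By Fact \ref{bms}, the outer two have the same decidable theory. So all three have the same existential theory.
\end{proof}

\section{Algebraic automorphisms}\label{algebraic-section}

\begin{assumption}
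In this section, $(K,\sigma)$ is a difference field which is algebraic over $F$.
\end{assumption}

Then $\sigma$ is bijective and every $a \in K$ has a finite orbit. If the orbit has $n$ elements, then $F(a)/F$ is cyclic of degree $n$, with Galois group generated by $\sigma$. We write $\Nm(a)$ for the product of the elements of the orbit. In characteristic zero, we write $\tr(a)$ for their average, so that $\tr(a) = \frac1m\sum_{i<m}\sigma^i(a)$ for every $m \geq 1$ with $\sigma^m(a) = a$. The map $\tr\colon K \to F$ is an $F$-linear projection. By the additive form of Hilbert's Theorem 90, its kernel is $H$. Thus its graph is Diophantine:
\begin{equation}\label{trace}
  \tr(a) = g \iff \sigma(g) = g \ \wedge\ \exists h\ \big(\sigma(h)-h = a-g\big).
\end{equation}

\subsection{Unramified extensions}
In characteristic zero, the family of Proposition \ref{perfect} works without a valuation.

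\begin{proposition}\label{nu}
There is a formula $\nu(x)$, without parameters, with the following property. Whenever $K$ has characteristic zero, $\nu$ defines a subset of $\N$, and this subset contains $m$ if $K$ has an element of degree at least $m+2$ over $F$. In particular, $\nu$ defines $\N$ if $\sigma$ has infinite order.
\end{proposition}
\begin{proof}
For $a \in K$ and $b \in K \setminus F$, let $Z_{a,b} := \{c \in F \mid a/(1-cb) \in H\}$. The function $c \mapsto \tr(a/(1-cb))$ on $F$ is given by a rational function, so $Z_{a,b}$ is finite or equal to $F$.

Let $b$ have degree $n \geq 2$ over $F$. For $a \in F(b)$, the set $Z_{a,b}$ is the zero set in $F$ of
\[
  P_a(T) := \sum_{i<n}\sigma^i(a)\prod_{j<n,\ j \neq i}\big(1-T\sigma^j(b)\big) \in F[T].
\]
The map $a \mapsto P_a$ is $F$-linear, and evaluating at $T = 1/b$ shows that it is injective. By counting dimensions, it maps $F(b)$ onto the polynomials of degree less than $n$. So every subset of $F$ with fewer than $n$ elements is of the form $Z_{a,b}$.

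Let $\nu(x)$ say that there are $a$ and $b \notin F$ such that $0 \in Z_{a,b} \neq F$, and $c+1 \in Z_{a,b}$ for all $c \in Z_{a,b} \setminus \{x\}$. Such a set $Z_{a,b}$ is finite, so $\nu(x)$ implies $x \in \N$. If $n \geq m+2$, then $\{0,\dots,m\}$ witnesses $\nu(m)$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
  \item The maximal unramified extension of $\Q_p$ with its Frobenius is undecidable.
  \item The common theory of the fields $(W(\FF_{p^n})[1/p],\sigma)$, for $n \geq 1$, is undecidable.
  \item For $\sigma \in \Gal(\Q)$, the structure $(\Q^{\alg},\sigma)$ is decidable if and only if $\sigma^2 = \mathrm{id}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) is immediate. For (2), a polynomial over $\Z$ has a zero in $\N$ if and only if, in one of these fields, it has a zero whose coordinates satisfy $\nu$. For (3), if $\sigma$ has finite order, then by the Artin--Schreier theorem it is the identity or the conjugation over a real closed field. Both cases are decidable by Tarski's theorem.
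\end{proof}

\subsection{Pseudofinite fixed fields}
Recall that $F$ is \emph{pseudofinite} if it is perfect, its absolute Galois group is $\widehat{\Z}$, and it is pseudo algebraically closed. In particular, every geometrically irreducible curve over $F$ has infinitely many rational points.

\begin{fact}[{\cite[Theorems 18.5.6 and 18.6.1]{FJ08}}]\label{jarden}
Let $K_0$ be an infinite finitely generated field. For almost all $\sigma \in \Gal(K_0)$, the fixed field of $\sigma$ in $K_0^{\alg}$ is pseudofinite.
\end{fact}

In characteristic zero, we will recover the order of a torsion point from four traces. For an elliptic curve $\mathcal{E}\colon y^2 = x^3+Ax+B$, consider the functions
\[
  w_1 := 2y, \qquad w_2 := 6x^2+2A, \qquad w_3 := 24xy, \qquad w_4 := 120x^3+72Ax+48B.
\]
The next lemma rests on the classical formula for a quotient isogeny (see \cite{Vel71}).

\begin{lemma}\label{velu}
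Let $\mathcal{E}$ be defined over an algebraically closed field of characteristic zero, and let $C$ be a subgroup of order $n$. For $P \notin C$, put $g_j(P) := \frac1n\sum_{R \in C}w_j(P+R)$. Then $g_1$ has only finitely many zeroes, and
\[
  g_1g_4-g_2g_3 = 12\,n\,g_1^3.
\]
\end{lemma}
\begin{proof}
By the Lefschetz principle, we may work over $\C$. Write $\mathcal{E} = \C/\Lambda$, with $x = \wp_\Lambda$ and $2y = \wp_\Lambda'$. Then $w_j = \wp_\Lambda^{(j)}$ for $j = 1,\dots,4$. Let $C = \Lambda_1/\Lambda$, and write $\wp$ for the Weierstrass function of $\Lambda_1$. The function $\sum_{r \in \Lambda_1/\Lambda}\wp_\Lambda(z+r)-\wp(z)$ is elliptic without poles, and hence constant. So $ng_j = \wp^{(j)}$ for $j \geq 1$, and in particular $g_1$ is not identically zero.

We have $\wp''' = 12\wp\wp'$, and therefore $\wp^{(4)} = 12(\wp')^2+12\wp\wp''$. Eliminating $\wp$ gives $\wp'\wp^{(4)}-\wp''\wp''' = 12(\wp')^3$. Now divide by $n^2$.
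\end{proof}

\begin{proposition}\label{char-zero}
Suppose that $K$ is algebraically closed of characteristic zero and that $F$ is pseudofinite. Then $\Z$ is Diophantine in $(K,\sigma)$ over $\Z$, by a system that does not depend on $(K,\sigma)$.
\end{proposition}
\begin{proof}
Let $S$ be the set of those $n \in K$ for which there are
\begin{itemize}
  \item $A,B \in F$ with $4A^3+27B^2 \neq 0$, defining a curve $\mathcal{E}$, and an affine point $Q \in \mathcal{E}(F)$,
  \item an affine point $P \in \mathcal{E}(K)$ with $x(P) \neq x(Q)$ and $\sigma(P) = P+Q$,
\end{itemize}
such that the elements $\gamma_j := \tr(w_j(P))$ satisfy $\gamma_1 \neq 0$ and $\gamma_1\gamma_4-\gamma_2\gamma_3 = 12n\gamma_1^3$. By \eqref{trace} and the chord formula for $P+Q$, the set $S$ is Diophantine over $\Z$.

Consider any such data. We have $\sigma^i(P) = P+iQ$ for all $i$, and the orbit of $P$ is finite. So $Q$ has some finite order $m$, and the orbit of $P$ is the coset $P+C$, where $C = \langle Q \rangle$. All points of this orbit are affine, so $P \notin C$. Thus $\gamma_j = g_j(P)$, and Lemma \ref{velu} gives $n = m$. Hence $S \subseteq \N$.

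Conversely, let $n \geq 4$ be an integer. The modular curve $Y_1(n)$ is geometrically irreducible over $\Q$, and it is a fine moduli space for elliptic curves with a point of order $n$ (\cite{KM85}). It has an $F$-point, which gives $\mathcal{E}$ over $F$ and $Q \in \mathcal{E}(F)$ of order $n$. As $\sigma$ is a topological generator of $\Gal(F) \cong \widehat{\Z}$, there is a continuous homomorphism $\Gal(F) \to \langle Q \rangle$ sending $\sigma$ to $Q$. Twisting $\mathcal{E}$ by this cocycle (\cite[Chapter X]{Sil09}) gives a curve $V$ over $F$ and an isomorphism $\theta\colon V \to \mathcal{E}$ over $K$, such that $\theta^\sigma \circ \theta^{-1}$ is translation by $Q$. For every $\xi \in V(F)$, the point $P = \theta(\xi)$ satisfies $\sigma(P) = P+Q$.

Since $V(F)$ is infinite, we can choose $P$ outside $\langle Q \rangle$ and outside the zero set of $g_1$. Then $P$ is affine, $x(P) \neq x(Q)$, and $\gamma_1 \neq 0$. By Lemma \ref{velu}, $n \in S$. We conclude that $\Z = S-S$.
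\end{proof}

In positive characteristic there is no averaging operator, and we use norms instead. We need a form of Dirichlet's theorem for polynomials.

\begin{fact}[{\cite{BS09}}]\label{dirichlet}
Let $F$ be pseudofinite, and let $f,g \in F[T]$ be non-zero and coprime. For every sufficiently large $n$, there is an irreducible $P \in F[T]$ of degree $n$ with $P \equiv f \pmod{g}$.
\end{fact}

\begin{proposition}\label{char-p}
Suppose that $K$ is algebraically closed of characteristic $p$ and that $F$ is pseudofinite. Suppose further that $F_0 := F \cap \FF_p^{\alg}$ is infinite and different from $F$. Then $(K,\sigma)$ interprets $(\N,+,\cdot)$, by formulas without parameters that do not depend on $(K,\sigma)$.
\end{proposition}
\begin{proof}
Let $U := \{\sigma(x)/x \mid x \in K^\times\}$, and let $a \in K^\times$ have degree $n$ over $F$. We claim that $a \in U$ if and only if $\Nm(a)$ is a root of unity. If $a = \sigma(x)/x$, choose $r \geq 1$ with $\sigma^{nr}(x) = x$; then $\Nm(a)^r = \prod_{i<nr}\sigma^i(a) = 1$. Conversely, if $\Nm(a)^r = 1$, then $a$ has norm $1$ in the extension of $F$ of degree $nr$, and Hilbert's Theorem 90 gives $a \in U$. In particular, $F_0^\times = U \cap F$ is definable.

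For $b \in K \setminus F$, let $Z_b := \{c \in F_0^\times \mid 1-c/b \in U\}$. Let $P$ be the minimal polynomial of $b$ over $F$, rescaled so that $P(0) = 1$. For $c \in F^\times$ we have $\Nm(1-c/b) = P(c) \neq 0$, so
\[
  Z_b = \{c \in F_0^\times \mid P(c) \in F_0\}.
\]
If this set is infinite, then $P \in F_0[T]$ by interpolation, and so $Z_b = F_0^\times$.

Let $X \subseteq Y \subseteq F_0^\times$ be finite, and fix $t \in F \setminus F_0$. Choose $f \in F[T]$ with value $1$ on $X \cup \{0\}$ and value $t$ on $Y \setminus X$. It is coprime to $g := T\prod_{y \in Y}(T-y)$. By Fact \ref{dirichlet}, there is an irreducible $P \equiv f \pmod{g}$ of degree at least $2$. For a root $b$ of $P$ we get $Z_b \cap Y = X$. So the family $(Z_b)_b$ is separating, and Lemma \ref{coding} applies with $E = F_0$ and $D = F_0^\times$.
\end{proof}

\subsection{One random automorphism}

\begin{theorem}\label{random}
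Let $K_0$ be an infinite finitely generated field. There are formulas without parameters that interpret $(\N,+,\cdot)$ in $(K_0^{\alg},\sigma)$ for almost all $\sigma \in \Gal(K_0)$. Hence the set of sentences true for almost all $\sigma$ is undecidable. In characteristic zero, no algorithm decides whether a system of difference equations over $\Z$ has a solution in $(K_0^{\alg},\sigma)$ for almost all $\sigma$.
\end{theorem}
\begin{proof}
In characteristic zero, Fact \ref{jarden} and Proposition \ref{char-zero} give one Diophantine definition of $\Z$ that is valid for almost all $\sigma$. All the assertions follow.

In characteristic $p$, we check the hypotheses of Proposition \ref{char-p}. Almost surely $F$ is pseudofinite, by Fact \ref{jarden}. Also $F \neq F_0$, because $K_0$ contains an element transcendental over $\FF_p$. Let $\FF_q = K_0 \cap \FF_p^{\alg}$. The restriction map $\Gal(K_0) \to \Gal(\FF_q) \cong \widehat{\Z}$ is surjective. So, as $\ell$ ranges over the primes, the events $\FF_{q^\ell} \subseteq F$ are independent and have probability $1/\ell$. By the Borel--Cantelli lemma, $F_0$ is almost surely infinite. Thus Proposition \ref{char-p} applies for almost all $\sigma$. A sentence of arithmetic is then true if and only if its translation holds almost surely.
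\end{proof}

\begin{remark}
Our arguments leave several neighbouring cases open. They say nothing about lifts of Frobenius in equal characteristic with finite residue field, a case that contains the decision problem for $\FF_p(\!(t)\!)$. We do not know whether Hilbert's tenth problem is undecidable for the lifts that admit no element $t$ as in Theorem \ref{B}. In Theorem \ref{C}, we do not treat finite $K_0$, nor existential sentences in positive characteristic.
\end{remark}

\end{document}
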